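\documentclass[pra,onecolumn,aps,amssymb,amsmath]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{E_{\rm Ind}}
\newcommand{\Fxc}{F_{\rm xc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Lieb-Oxford inequality at positive temperature with the exact Debye-H\"uckel constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lieb-Oxford-type inequality on the exchange-correlation free energy of electrons at temperature $T$. It holds for all densities, is purely local, and has no gradient correction. The usual integrand $\rho^{4/3}$ is replaced by $\min\{\rho^{4/3},\,\rho^{3/2}T^{-1/2}+\rho^2T^{-1}\}$, and the coefficient of $\rho^{3/2}T^{-1/2}$ can be taken arbitrarily close to the Debye-H\"uckel value $2\sqrt\pi/3$. In two appendices we show that the bound has the optimal order at every density and temperature, and that this coefficient cannot be lowered.
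\end{abstract}

\maketitle

\section{Introduction and main result}

Density functional theory relies on approximations to the exchange-correlation energy, and these are built by imposing exact constraints. Among the most useful constraints are lower bounds which hold for every state and involve only an integral of a function of the density $\rho(x)$.

Let $\Gamma$ be a state of fermions in $\R^3$ with $q$ spin components ($q=2$ for electrons), that is, a density matrix on Fock space which commutes with the particle number. In atomic units, its indirect Coulomb energy is
\begin{equation}
\Ind(\Gamma)=\Big\langle\sum_{i<j}\frac1{|x_i-x_j|}\Big\rangle_\Gamma-D(\rho,\rho),\qquad
D(\rho,\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\rd x\,\rd y .
\end{equation}
The Lieb-Oxford inequality~\cite{Lieb79,LieOxf} reads
\begin{equation}
\Ind(\Gamma)\geq-c_{\rm LO}\int\rho^{4/3}.
\label{eq:LO}
\end{equation}
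The constant $1.68$ of~\cite{LieOxf} was lowered to $1.64$ in~\cite{ChaHan} and to $1.58$ in~\cite{LLS22}. Following Benguria, Bley and Loss~\cite{BBL}, Lewin and Lieb~\cite{LewLie} came arbitrarily close to the value $1.4508$ by allowing a local gradient correction. P\'alsson~\cite{Palsson} has just removed this correction, and the best constant is at least $1.4442$~\cite{CotPet,LLS19}. For Slater determinants, Li~\cite{Li} has determined the best constant to within $2.3\times10^{-5}$. Little room is therefore left at zero temperature, although the two exact values remain conjectural~\cite{PerSun} and we do not settle them here.

Much less is known at a temperature $T>0$, which is the setting for warm dense matter and plasmas~\cite{DGB}. Let $\gamma$ be the one-particle density matrix of $\Gamma$, let $K(\gamma)=\frac12\tr(-\Delta)\gamma$, and let $S(\Gamma)=-\tr\Gamma\log\Gamma$. In Mermin's theory~\cite{Mermin65}, the free energy of the non-interacting system and the exchange-correlation free energy are
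\begin{align}
F_0[\rho]&=\inf_{\rho_\Gamma=\rho}\big\{K(\gamma)-TS(\Gamma)\big\},\\
\Fxc[\rho]&=\inf_{\rho_\Gamma=\rho}\big\{K(\gamma)-TS(\Gamma)+\Ind(\Gamma)\big\}-F_0[\rho].
\label{eq:Fxc}
\end{align}
Throughout the paper, densities satisfy $\sqrt\rho\in H^1(\R^3)$ and $\int|x|^2\rho<\infty$, and states have finite kinetic energy. All entropies are then finite, and $\Fxc[\rho]\leq0$.

Exact conditions on $\Fxc$ have been studied in~\cite{Pittalis}, and are used to construct functionals, for instance in~\cite{KDT}. The only lower bound of Lieb-Oxford type that we know of is $\Fxc\geq-c_{\rm LO}\int\rho^{4/3}$, which follows at once from~\eqref{eq:LO} and does not depend on $T$. It misses the main effect of the temperature. Indeed, in a hot and dilute uniform gas the exchange-correlation free energy per unit volume is expected to be~\cite{DH,DGB}
\begin{equation}
-\frac{2\sqrt\pi}{3}\,\frac{\rho^{3/2}}{T^{1/2}}-\frac{\pi}{q}\,\frac{\rho^2}{T}+\cdots,
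\label{eq:gas}
\end{equation}
where the first term is the Debye-H\"uckel energy and the second is the thermal exchange energy. This is smaller than $\rho^{4/3}$ by an arbitrarily large factor. We show that no density, however inhomogeneous, can do essentially better than~\eqref{eq:gas}.

\begin{theorem}[Lieb-Oxford inequality at positive temperature]\label{thm:main}
There is a universal constant $C$ such that, for all $T>0$, all $0<\epsilon\leq1$ and all densities $\rho$,
\begin{equation}
\Fxc[\rho]\geq-(1+\epsilon)\frac{2\sqrt\pi}{3\sqrt T}\int_{\rho\leq T^3}\rho^{3/2}
-\frac{C}{\epsilon^{5/2}}\int\min\Big\{\rho^{4/3},\frac{\rho^{5/3}}{T}\Big\}
-C\int\min\Big\{\rho^{4/3},\frac{\rho^{2}}{T}\Big\}.
\label{eq:main}
\end{equation}
In particular, with another universal constant,
\begin{equation}
\Fxc[\rho]\geq-C\int\rho\;e(\rho,T),\qquad
e(\rho,T):=\min\Big\{\rho^{1/3},\ \sqrt{\frac\rho T}+\frac\rho T\Big\}.
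\label{eq:main2}
\end{equation}
\end{theorem}

The second bound follows from the first with $\epsilon=1$, because $\rho^{5/3}/T\leq\rho^{3/2}/\sqrt T\leq\rho^{4/3}$ when $\rho\leq T^3$, and the opposite inequalities hold otherwise. The minimum is taken pointwise, so a cold dense core and a hot dilute halo are each estimated in their own regime.

The form of~\eqref{eq:main} resembles that of the bound in~\cite{LewLie}, with a leading constant which is approached at the price of a correction. Here the correction contains no derivative of $\rho$. Relative to the first term it is of order $(\rho^{1/3}/T)^{1/2}$, the square root of the plasma coupling parameter. Moreover, the leading constant is the exact one.

\begin{theorem}[Optimality]\label{thm:opt}
There is $c>0$, depending only on $q$, such that for all $\delta>0$ and $T>0$
\begin{equation}
c\,e(\delta,T)\leq\sup_{\|\rho\|_\infty\leq\delta}\frac{-\Fxc[\rho]}{\int\rho}\leq C\,e(\delta,T).
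\label{eq:order}
\end{equation}
In addition, for every $T>0$,
\begin{equation}
\lim_{\delta\to0}\ \sup_{\|\rho\|_\infty\leq\delta}\frac{-\Fxc[\rho]}{\int\rho^{3/2}}=\frac{2\sqrt\pi}{3\sqrt T}.
\label{eq:sharp}
\end{equation}
\end{theorem}

The upper bounds in Theorem~\ref{thm:opt} are immediate from Theorem~\ref{thm:main}. We have not computed $C$, and we do not know whether the coefficient of $\rho^2/T$ can be brought down to the value $\pi/q$ in~\eqref{eq:gas}.

The proof also covers classical particles. For any point process $\bP$ with density $\rho$, the quantity $\Ind(\bP)+TH(\bP|\mathrm{Poisson}_\rho)$, where $H$ is the relative entropy, is bounded below by the first two terms of~\eqref{eq:main}.

The closest earlier results concern homogeneous systems. Mermin~\cite{Mermin68} bounded the energy of the uniform classical one-component plasma from below by the Debye-H\"uckel value, by an argument which uses translation invariance. Debye-H\"uckel theory for classical systems at weak coupling was studied rigorously in~\cite{Imbrie,Kennedy}. Seiringer~\cite{Seiringer} derived the exchange term for the dense uniform quantum gas at positive temperature. From his work, which extends the correlation estimates of Bach~\cite{Bach} and of Graf and Solovej~\cite{GraSol}, we take the idea of decomposing the Coulomb potential into balls and controlling correlations by the relative entropy with respect to a quasi-free state.

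For a general density there is no single Debye length, and nothing is known about the Kohn-Sham potential. We deal with the first difficulty by sorting the balls according to their mass, and by using a Brascamp-Lieb inequality in the sine-Gordon representation. We deal with the second by multiplying the orbitals by random phases, which leaves the density unchanged.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The lower bounds in Theorem~\ref{thm:opt} are proved in the appendices.

\section{Proof of the inequality}\label{sec:proof}

We write $C$ and $c$ for positive universal constants, which may change from line to line. The kernel $\gamma(x,y)$ is a $q\times q$ matrix, and $|\gamma(x,y)|$ is its Hilbert-Schmidt norm. Since $0\leq\gamma\leq1$,
\begin{equation}
\rho_2(x):=\int|\gamma(x,y)|^2\,\rd y\leq\rho(x).
\label{eq:sumrule}
\end{equation}

Fix a state $\Gamma$ with density $\rho$. Let $\Gamma_\gamma$ be the quasi-free state with the same $\gamma$. Its entropy is $s(\gamma)=-\tr[\gamma\log\gamma+(1-\gamma)\log(1-\gamma)]$, and $s(\gamma)-S(\Gamma)$ equals the relative entropy of $\Gamma$ with respect to $\Gamma_\gamma$~\cite{GotMau}. Let $\bP$ and $\bP_\gamma$ be the distributions of the positions in these two states, with expectations $\E$ and $\E_\gamma$, and put $H=H(\bP|\bP_\gamma)$. Relative entropy decreases under a measurement, so our starting point is
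\begin{equation}
K(\gamma)-TS(\Gamma)+\Ind(\Gamma)-F_0[\rho]\geq\Ind(\Gamma)+TH+\cE(\gamma),
\label{eq:start}
\end{equation}
where
$$\cE(\gamma):=K(\gamma)-Ts(\gamma)-F_0[\rho]\geq0 .$$
We shall use $H$ only through the Gibbs variational principle
\begin{equation}
\E F+H\geq-\log\E_\gamma e^{-F},\qquad F\geq0 .
\label{eq:Gibbs}
\end{equation}

Let $M\rho$ be the uncentered Hardy-Littlewood maximal function over open balls, and let
$$R(x)=\inf\Big\{r:\int_{|y-x|<r}\rho(y)\,\rd y\geq1\Big\}\in(0,\infty].$$
Then $\rho\leq M\rho$ almost everywhere and $1/R\leq C(M\rho)^{1/3}$. We set
$$h_1(t)=\min\{t^{4/3},t^{5/3}/T\},\qquad h_2(t)=\min\{t^{4/3},t^2/T\}.$$
For both functions, $h_i(t)/t^{4/3}$ is non-decreasing and $h_i(t)/t^2$ is non-increasing. The weak-type bound $|\{M\rho>t\}|\leq Ct^{-1}\int_{\rho>t/2}\rho$ therefore gives
\begin{equation}
\int h_i(M\rho)\leq C\int\rho(x)\int_0^{2\rho(x)}\frac{h_i(t)}{t^2}\,\rd t\,\rd x\leq C\int h_i(\rho).
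\label{eq:max}
\end{equation}
Finally, we introduce the exchange energy and a variant of it,
$$X=\frac12\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,\rd x\,\rd y,\qquad Y=\int\frac{\rho_2(x)}{R(x)}\,\rd x .$$
Theorem~\ref{thm:main} follows from~\eqref{eq:start} and the next two statements.

\begin{proposition}[Correlation]\label{prop:corr}
For $0<\epsilon\leq1$,
$$\Ind(\Gamma)+TH\geq-(1+\epsilon)\frac{2\sqrt\pi}{3\sqrt T}\int_{\rho\leq T^3}\rho^{3/2}-\frac{C}{\epsilon^{5/2}}\int h_1(\rho)-X-14\,Y .$$
\end{proposition}

\begin{proposition}[Exchange]\label{prop:exch}
We have $14(X+Y)\leq\cE(\gamma)+C\int\big(h_1(\rho)+h_2(\rho)\big)$.
\end{proposition}

For Proposition~\ref{prop:corr} we need three properties of $\bP_\gamma$, which is the spatial marginal of a determinantal process. For a set $A$, let $N_A$ be the number of particles in $A$ and let $n_A=\int_A\rho$.

\smallskip
(a) By Wick's theorem and Hadamard's inequality,
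$$\E_\gamma N_A(N_A-1)=n_A^2-\iint_{A\times A}|\gamma|^2,\qquad \E_\gamma N_A(N_A-1)\cdots(N_A-k+1)\leq n_A^k .$$

(b) The process is negatively associated~\cite{Lyons}. Thus, if $F_1,\dots,F_n\geq0$ are increasing functions of the configurations in disjoint Borel sets, then $\E_\gamma e^{-\sum F_i}\leq\prod\E_\gamma e^{-F_i}$.

(c) For every real measurable function $\phi$,
\begin{equation}
\Big|\E_\gamma e^{i\sum_j\phi(x_j)}\Big|\leq\exp\Big(-\int(\rho-\rho_2)(1-\cos\phi)\Big).
\label{eq:char}
\end{equation}
Indeed, the expectation equals $\det(1+Z)$ with $Z=\gamma^{1/2}u\gamma^{1/2}$ and $u=e^{i\phi}-1$. We have
$$|\det(1+Z)|^2=\det(1+Z+Z^*+Z^*Z)\leq\exp\big(2\operatorname{Re}\tr Z+\tr Z^*Z\big).$$
Here $\operatorname{Re}\tr Z=-\int\rho\,(1-\cos\phi)$, and Schwarz's inequality gives $\tr Z^*Z\leq\int|u|^2\rho_2=2\int\rho_2(1-\cos\phi)$.

\smallskip
A Poisson process has the same three properties with the terms $|\gamma|^2$ and $\rho_2$ omitted. This is why the argument also proves the classical statement made in the introduction.

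We now use the formula of Fefferman and de la Llave~\cite{FefLla},
$$\frac1{|x-y|}=\int\1_B(x)\1_B(y)\,\rd\mu(B),\qquad \rd\mu(B)=\frac{\rd z\,\rd r}{\pi r^5},$$
where $B$ is the ball with center $z$ and radius $r$. It gives
\begin{equation}
\Ind(\Gamma)=\frac12\int\big(\E N_B(N_B-1)-n_B^2\big)\,\rd\mu(B).
\label{eq:balls}
\end{equation}
There are eight dyadic grids such that every ball $B$ of radius $r$ lies in a cube $Q(B)$ of one of them with side $\ell(Q(B))\leq12r$; see, e.g.,~\cite{HytPer}. We fix a measurable choice of $Q(B)$. We call $B$ \emph{small} if $n_{Q(B)}\leq1$ and \emph{large} otherwise, and split~\eqref{eq:balls} accordingly as $E_{\rm small}+E_{\rm large}$. We put $\theta=\epsilon/4$. The part $\theta TH$ of the entropy term will be spent on the small balls, and the rest on the large ones.

\subsection{Bound on $E_{\rm small}$ in terms of $\rho^{5/3}$}

Balls with $n_{Q(B)}=0$ do not contribute. Fix one of the grids and an integer $j\geq0$, and consider the cubes of this grid with $2^{-j-1}<n_Q\leq2^{-j}$. None of them can contain two disjoint others. They therefore fall into finitely many chains $\cC$, each totally ordered by inclusion, whose unions $U_\cC$ are disjoint and satisfy $n_{U_\cC}\leq2^{-j}$. Since $\rho\in L^1$, each chain has a smallest cube $Q_\cC$, and we call its side $\ell_\cC$. As $\mu\{B:Q(B)=Q\}\leq C/\ell(Q)$, we have
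$$\mu\{B:Q(B)\in\cC\}\leq C/\ell_\cC .$$

Define
$$F_\cC=\frac12\int_{Q(B)\in\cC}N_B(N_B-1)\,\rd\mu(B),\qquad D_\cC=\frac12\int_{Q(B)\in\cC}n_B^2\,\rd\mu(B).$$
Then $E_{\rm small}$ is the sum of $\E F_\cC-D_\cC$ over all grids, all $j$ and all chains. The variable $F_\cC$ is an increasing function of the configuration in $U=U_\cC$, and it is at most $C\ell_\cC^{-1}N_U(N_U-1)$. By (a),
$$\E_\gamma F_\cC=D_\cC-X_\cC,\qquad \E_\gamma F_\cC^2\leq C\,4^{-j}\ell_\cC^{-2},\qquad D_\cC\leq C\,4^{-j}\ell_\cC^{-1},$$
where the numbers $X_\cC=\frac12\int_{Q(B)\in\cC}\big(\iint_{B\times B}|\gamma|^2\big)\rd\mu(B)$ add up to at most $X$.

Let $t_\cC=2^{-j}\ell_\cC^{-3}$, and note that $t_\cC\leq CM\rho$ on $Q_\cC$. If $t_\cC>T^3$, we only use $F_\cC\geq0$ and obtain
$$\E F_\cC-D_\cC\geq-C\,2^{-2j/3}|Q_\cC|\,t_\cC^{4/3}=-C\,2^{-2j/3}|Q_\cC|\,h_1(t_\cC).$$

Let $\sum'$ be the sum over the remaining chains of the given grid and the given $j$. Put $\tau_j=c\,\theta T2^{-j/6}$, with $c$ such that $8\sum_j\tau_j=\theta T$. We apply~\eqref{eq:Gibbs} to $\sum'F_\cC/\tau_j$, then property (b), and then the inequalities $\log y\leq y-1$ and $e^{-t}\leq1-t+t^2/2$. This yields
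\begin{align*}
{\sum}'(\E F_\cC-D_\cC)+\tau_jH&\geq-{\sum}'\Big(X_\cC+\frac{\E_\gamma F_\cC^2}{2\tau_j}\Big)\\
&\geq-{\sum}'\Big(X_\cC+\frac C\theta\,2^{-j/6}|Q_\cC|\,h_1(t_\cC)\Big).
\end{align*}
The cubes $Q_\cC$ are disjoint, so $\sum_\cC|Q_\cC|h_1(t_\cC)\leq C\int h_1(M\rho)$. Summing over $j$ and over the grids and using~\eqref{eq:max}, we find
\begin{equation}
E_{\rm small}+\theta TH\geq-X-\frac C\theta\int h_1(\rho).
\label{eq:small}
\end{equation}

\subsection{Bound on $E_{\rm large}$ in terms of $\rho^{3/2}$}

Let $\mathcal H$ be the real Hilbert space $L^2(\{\text{large balls}\},\mu)$, and let $I(x)\in\mathcal H$ be the function $B\mapsto\1_B(x)$. If a large ball of radius $r$ contains $x$, then $Q(B)$ lies within distance $21r$ of $x$, and hence $r\geq R(x)/21$. Therefore
\begin{equation}
v(x):=\|I(x)\|^2\leq\frac43\int_{R(x)/21}^\infty\frac{\rd r}{r^2}=\frac{28}{R(x)} .
\label{eq:v}
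\end{equation}
Write $\nu(f)=\sum_if(x_i)-\int f\rho$ for the fluctuation of $f$. Since $\E N_B=n_B$,
\begin{equation}
E_{\rm large}=\frac12\,\E\|\nu(I)\|^2-\frac12\int\rho\,v .
\label{eq:Elarge}
\end{equation}

Put $T'=(1-\theta)T$ and
$$\eta=(\rho-\rho_2)\,\1(M\rho\leq T^3).$$
This is the part of the density that we shall use for screening. The operator $T'^{-1}\int\eta(x)|I(x)\rangle\langle I(x)|\,\rd x$ on $\mathcal H$ is trace-class. Let $(e_j)$ be an orthonormal basis of eigenvectors, with eigenvalues $k_j\geq0$, and let $f_j(x)=\langle e_j,I(x)\rangle/\sqrt{T'}$. Then
$$\int\eta f_if_j=k_j\delta_{ij},\qquad\sum_jf_j^2=\frac v{T'},\qquad\sum_jk_j=\frac1{T'}\int\eta\,v,$$
and for every $n$
$$\frac{\|\nu(I)\|^2}{2T'}=\frac12\sum_j\nu(f_j)^2\geq F_n:=\frac12\sum_{j\leq n}\frac{\nu(f_j)^2}{1+\theta k_j}.$$

We pass to the sine-Gordon representation~\cite{Siegert}. Let $\phi=\sum_{j\leq n}\zeta_jf_j$, where the $\zeta_j$ are independent centered Gaussians with variances $(1+\theta k_j)^{-1}$. Then $e^{-F_n}=\E_\zeta e^{i\nu(\phi)}$, and~\eqref{eq:char} gives
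$$\E_\gamma e^{-F_n}\leq\E_\zeta\exp\Big(-\int\eta\,(1-\cos\phi)\Big).$$
We write $1-\cos t=t^2/2-V(t)$, where $0\leq V(t)\leq\min\{t^2/2,\,t^4/24\}$. The term $\frac12\int\eta\phi^2=\frac12\sum k_j\zeta_j^2$ can be absorbed in the Gaussian measure, which gives
\begin{equation}
\E_\gamma e^{-F_n}\leq\prod_{j\leq n}\Big(\frac{1+\theta k_j}{1+(1+\theta)k_j}\Big)^{1/2}\;
\E_\xi\exp\int\eta(x)V\big(a(x)\cdot\xi\big)\,\rd x .
\label{eq:SG}
\end{equation}
Here $\xi$ is a standard Gaussian vector in $\R^n$ and $a_j=f_j/\sqrt{1+(1+\theta)k_j}$. Note that $|a|^2\leq v/T'$, and that the matrix $(1+\theta)\int\eta\,a\otimes a$ is at most the identity. The following lemma shows that this matrix bound is enough to control the large values of the field.

\begin{lemma}[Non-Gaussian remainder]\label{lem:BL}
Let $0<\theta\leq1$, $\eta\geq0$ and $a:\R^3\to\R^n$, with $(1+\theta)\int\eta\,a\otimes a\leq1$. Then
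$$\log\E_\xi\exp\int\eta\,V(a\cdot\xi)\leq C\theta^{-5/2}\int\eta\,|a|^4 .$$
\end{lemma}

\begin{proof}
The expectation is finite, because the exponent is at most $|\xi|^2/(2+2\theta)$. Let $\varpi$ be the Gaussian measure multiplied by this exponential and normalized. Let $h$ be its relative entropy with respect to the Gaussian measure. The left side of the inequality is then $\E_\varpi\int\eta V(a\cdot\xi)-h$.

Where $a\neq0$, put $u=a/|a|$ and $w=(1+\theta)\eta|a|^2$, so that $\int w\,u\otimes u\leq1$. Let $h_x$ be the relative entropy of the law of $u(x)\cdot\xi$ under $\varpi$, with respect to the standard Gaussian on $\R$. Then
\begin{equation}
\int w(x)h_x\,\rd x\leq h .
\label{eq:BL}
\end{equation}
This is the entropy form of the geometric Brascamp-Lieb inequality~\cite{CarCor}, and the proof for a continuous family of directions is the same as for a finite one. Namely, let $p_t$ be the density of $\varpi$ relative to the Gaussian, evolved by the Ornstein-Uhlenbeck semigroup, which commutes with taking marginals. Each relative entropy is the time integral of the corresponding Fisher information. By Schwarz's inequality, the Fisher information of the marginal in the direction $u$ is at most $\E_\xi[(u\cdot\nabla p_t)^2/p_t]$. Integrating against $w$ gives at most $\E_\xi[|\nabla p_t|^2/p_t]$, and~\eqref{eq:BL} follows.

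Now put $G_x(t)=V(|a(x)|t)/\big((1+\theta)|a(x)|^2\big)$. By~\eqref{eq:BL} and the Gibbs principle in one dimension, the left side of the lemma is at most
$$\int w(x)\big(\E_\varpi G_x(u(x)\cdot\xi)-h_x\big)\,\rd x\leq\int w(x)\log\E_\xi e^{G_x(\xi_1)}\,\rd x .$$
We have $0\leq G_x(t)\leq\min\{|a|^2t^4/24,\ t^2/(2+2\theta)\}$. Since $e^G\leq1+Ge^G$,
$$\log\E_\xi e^{G_x(\xi_1)}\leq\frac{|a|^2}{24}\,\E_\xi\big[\xi_1^4e^{\xi_1^2/(2+2\theta)}\big]=\frac{|a|^2}{8}\Big(1+\frac1\theta\Big)^{5/2},$$
which concludes the proof.
\end{proof}

Let $\omega(k)=k-\log(1+k)$, which is non-negative and increasing for $k\geq0$. Then
$$\log\frac{1+(1+\theta)k}{1+\theta k}\geq k-\omega\big((1+\theta)k\big).$$
We combine~\eqref{eq:Gibbs}, \eqref{eq:Elarge}, \eqref{eq:SG} and Lemma~\ref{lem:BL}, and let $n\to\infty$. The result is
\begin{equation}
E_{\rm large}+T'H\geq-\frac{T'}2\sum_j\omega\big((1+\theta)k_j\big)-\frac{C}{\theta^{5/2}T}\int\eta\,v^2-\frac12\int(\rho-\eta)\,v .
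\label{eq:large}
\end{equation}
By~\eqref{eq:v}, the last two integrals satisfy
$$\frac1T\int\eta\,v^2\leq C\int h_1(M\rho),\qquad
\frac12\int(\rho-\eta)\,v\leq14\,Y+C\int h_1(M\rho).$$

It remains to estimate the sum. The non-zero $k_j$ are the non-zero eigenvalues of the operator with kernel $T'^{-1}\sqrt{\eta(x)}\,\langle I(x),I(y)\rangle\sqrt{\eta(y)}$. Adding back the small balls increases this operator, so it is at most $4\pi T'^{-1}\sqrt\eta\,(-\Delta)^{-1}\sqrt\eta$.

We now use the trace inequality from Lieb's proof of the Cwikel-Lieb-Rozenblum bound~\cite{Lieb80}. Let $f\geq0$ be convex with $f(0)=0$, and let $\tilde f(k)=\int_0^\infty f(ky)e^{-y}\,\rd y/y$. Then, for $0\leq W\in L^{3/2}(\R^3)$,
$$\tr\tilde f\big(\sqrt W(-\Delta)^{-1}\sqrt W\big)\leq\frac1{(4\pi)^{3/2}}\Big(\int_0^\infty\frac{f(y)}{y^{5/2}}\,\rd y\Big)\int W^{3/2}.$$
For $f(y)=e^{-y}-1+y$ we have $\tilde f=\omega$ and $\int_0^\infty f(y)y^{-5/2}\rd y=4\sqrt\pi/3$, so the right side equals $(6\pi)^{-1}\int W^{3/2}$. Taking $W=4\pi(1+\theta)\eta/T'$, we obtain
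$$\frac{T'}2\sum_j\omega\big((1+\theta)k_j\big)\leq\frac{(1+\theta)^{3/2}}{(1-\theta)^{1/2}}\,\frac{2\sqrt\pi}{3\sqrt T}\int\eta^{3/2}
\leq(1+\epsilon)\frac{2\sqrt\pi}{3\sqrt T}\int_{\rho\leq T^3}\rho^{3/2}.$$
Adding~\eqref{eq:small} and~\eqref{eq:large} and using~\eqref{eq:max} proves Proposition~\ref{prop:corr}.

\subsection{Bound on $X$ and $Y$ in terms of $\rho^2$}

In a uniform non-degenerate gas, $\gamma(x,y)$ decays on the thermal wavelength $T^{-1/2}$. The next lemma is a substitute for this fact which applies to every $\gamma$. We write $\sigma(x,y)=|\sqrt\gamma\,(x,y)|^2$. This function is symmetric and $\int\sigma(x,y)\,\rd y=\rho(x)$.

\begin{lemma}[Loss of coherence]\label{lem:phase}
Let $\Psi$ be a Lipschitz map from $\R^3$ to a separable real Hilbert space, and let $d(x,y)=\|\Psi(x)-\Psi(y)\|$. Then
$$T\iint\big(\sigma(x,y)+|\gamma(x,y)|^2\big)\min\{1,d(x,y)^2\}\,\rd x\,\rd y\leq C\Big(\cE(\gamma)+\int\rho\,\|\nabla\Psi\|^2\Big).$$
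\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Psi$ takes values in $\R^n$. For a standard Gaussian vector $\xi$, set
$$\gamma_\xi=e^{i\xi\cdot\Psi}\,\gamma\,e^{-i\xi\cdot\Psi},\qquad\bar\gamma=\E_\xi\gamma_\xi .$$
Then $0\leq\bar\gamma\leq1$, the density of $\bar\gamma$ is $\rho$, and $K(\bar\gamma)=K(\gamma)+\frac12\int\rho\|\nabla\Psi\|^2$. The inequality $F_0[\rho]\leq K(\bar\gamma)-Ts(\bar\gamma)$ thus reads
\begin{equation}
T\big(s(\bar\gamma)-s(\gamma)\big)\leq\cE(\gamma)+\frac12\int\rho\,\|\nabla\Psi\|^2 .
\label{eq:gain}
\end{equation}
Since $s(\gamma_\xi)=s(\gamma)$, we have $s(\bar\gamma)-s(\gamma)=\E_\xi\,s(\gamma_\xi|\bar\gamma)$, where
$$s(A|B)=\tr\big[A(\log A-\log B)+(1-A)\big(\log(1-A)-\log(1-B)\big)\big].$$
For numbers $A,B\in[0,1]$, the expression under the trace is at least $(\sqrt A-\sqrt B)^2\geq(A-B)^2/4$. By Klein's inequality, the same bounds hold for operators, with squared Hilbert-Schmidt norms on the right. A mean square deviation is smallest about the mean, and $\E_\xi e^{i\xi\cdot(\Psi(x)-\Psi(y))}=e^{-d(x,y)^2/2}$. Hence
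$$s(\bar\gamma)-s(\gamma)\geq\E_\xi\big\|\sqrt{\gamma_\xi}-\E_\xi\sqrt{\gamma_\xi}\big\|_{\rm HS}^2=\iint\sigma\,\big(1-e^{-d^2}\big).$$
In the same way, $s(\bar\gamma)-s(\gamma)\geq\frac14\iint|\gamma|^2(1-e^{-d^2})$. We conclude from~\eqref{eq:gain} and $1-e^{-t}\geq\frac12\min\{1,t\}$.
\end{proof}

We shall choose $\Psi$ so that $\|\nabla\Psi\|^2$ is of order $\rho/T$. Let $b\geq1$ be a large constant, to be fixed at the end. For $k\geq0$ define
$$\lambda_k=2^{-k}b^{-3}\min\{T^3,T^{3/2}\},\qquad\Omega_k=\{M\rho>\lambda_k\},\qquad\delta_k(x)=\operatorname{dist}(x,\R^3\setminus\Omega_k).$$
The sets $\Omega_k$ are open and have measure at most $C\lambda_k^{-1}\int\rho$. Let $\Psi_k(x)\in L^2(\Omega_k)$ be the function
$$z\longmapsto\delta_k(z)^{-3/2}\Big(\frac{\delta_k(z)}2-|x-z|\Big)_+ .$$
Where it does not vanish, $|x-z|<\delta_k(x)$ and $\delta_k(z)>\frac23\delta_k(x)$. It follows that $\|\nabla\Psi_k\|^2\leq C\1_{\Omega_k}$.

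For a lower bound, consider the points $z$ with $|z-x|\leq\delta_k(x)/5$ such that $z-x$ makes an angle of at most $\pi/3$ with $x-y$. They fill a volume $c\,\delta_k(x)^3$, and they satisfy
$$|y-z|\geq|x-z|+\frac{|x-y|}2,\qquad\frac{\delta_k(z)}2-|x-z|\geq\frac{\delta_k(x)}5,\qquad\delta_k(z)\leq\frac65\delta_k(x).$$
Consequently, $\|\Psi_k(x)-\Psi_k(y)\|\geq c\min\{|x-y|,\delta_k(x)\}$.

We take $\Psi=\bigoplus_{k\geq1}\sqrt{b\lambda_k/T}\;\Psi_k$. Then
\begin{gather}
\|\nabla\Psi\|^2\leq\frac{Cb}T\min\{M\rho,\lambda_0\},\qquad d(x,y)\leq\frac{CT}b\,|x-y|,
\label{eq:upper}\\
d(x,y)^2\geq\frac{cb}T\sum_{k\geq1}\lambda_k\min\{|x-y|,\delta_k(x)\}^2 ,
\label{eq:lower}
\end{gather}
where the second bound in~\eqref{eq:upper} uses $\lambda_0\leq T^3/b^3$.

The point of this construction is that $d$ dominates the Coulomb potential of the nearby charge. Let $m(x,r)$ be the average of $\rho$ over the ball with center $x$ and radius $r$, and let
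$$\Phi(x,r)=\int_{|y-x|<r}\frac{\rho(y)}{|x-y|}\,\rd y=\frac{4\pi}3\Big(r^2m(x,r)+\int_0^rs\,m(x,s)\,\rd s\Big).$$
If $x\notin\Omega_0$, then $m(x,s)\leq\lambda_0$. If $m(x,s)>\lambda_k$, then the whole ball lies in $\Omega_k$ and $\delta_k(x)\geq s$. Thus $m(x,s)\leq2\sum_{k\geq1}\lambda_k\1(\delta_k(x)\geq s)$ for $x\notin\Omega_0$, which gives $\Phi(x,r)\leq4\pi\sum_{k\geq1}\lambda_k\min\{r,\delta_k(x)\}^2$. By~\eqref{eq:lower},
\begin{equation}
\Phi\big(x,2|x-y|\big)\leq\frac{CT}b\,d(x,y)^2\qquad\text{for all $x\notin\Omega_0$ and all $y$.}
\label{eq:key}
\end{equation}

We split the integral defining $X$ into three parts.

\smallskip
\emph{Pairs with $x$ or $y$ in $\Omega_0$.} We use $|\gamma(x,y)|^2\leq\rho(x)\rho(y)$ for $|x-y|<r$ and~\eqref{eq:sumrule} for $|x-y|\geq r$, with $r=M\rho(x)^{-1/3}$. This gives
$$\int\frac{|\gamma(x,y)|^2}{|x-y|}\,\rd y\leq\rho(x)\Big(2\pi r^2M\rho(x)+\frac1r\Big)\leq C\,M\rho(x)^{4/3}.$$
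These pairs therefore contribute at most $C\int_{\Omega_0}(M\rho)^{4/3}$.

\smallskip
\emph{Pairs outside $\Omega_0$ with $d(x,y)\geq1$.} Here $1/|x-y|\leq CT/b$ by~\eqref{eq:upper}. The contribution is at most $(CT/b)\iint|\gamma|^2\min\{1,d^2\}$.

\smallskip
\emph{Pairs outside $\Omega_0$ with $d(x,y)<1$.} We write $\gamma=\sqrt\gamma\sqrt\gamma$. Every point $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$, so Schwarz's inequality gives
$$|\gamma(x,y)|^2\leq2\rho(y)\int_{2|z-x|\geq|x-y|}\sigma(x,z)\,\rd z+2\rho(x)\int_{2|z-y|\geq|x-y|}\sigma(y,z)\,\rd z .$$
By symmetry, the contribution is at most $2\iint_{x\notin\Omega_0}\sigma(x,z)J(x,z)\,\rd x\,\rd z$, where $J(x,z)$ is the integral of $\rho(y)/|x-y|$ over the set
$$\big\{y:\ |x-y|\leq2|x-z|,\ d(x,y)<1\big\}.$$
Applying~\eqref{eq:key} to the pair $(x,z)$ shows that $J\leq(CT/b)\,d(x,z)^2$. Applying it to $(x,y)$, with $y$ an almost farthest point of this set, shows that $J\leq CT/b$. The contribution is thus at most $(CT/b)\iint\sigma\min\{1,d^2\}$.

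\smallskip
We turn to $Y=\iint|\gamma(x,y)|^2R(x)^{-1}\rd x\,\rd y$. The points $x\in\Omega_0$ contribute at most $C\int_{\Omega_0}(M\rho)^{4/3}$, and the pairs with $|x-y|\leq R(x)$ contribute at most $2X$. For the other pairs we have both
$$\frac1{R(x)}\leq\Phi\big(x,R(x)\big)\leq\frac{CT}b\,d(x,y)^2\qquad\text{and}\qquad\frac1{R(x)}\leq C\lambda_0^{1/3}\leq\frac{CT}b .$$
They therefore contribute at most $(CT/b)\iint|\gamma|^2\min\{1,d^2\}$.

Collecting these estimates, and using Lemma~\ref{lem:phase} and~\eqref{eq:upper}, we arrive at
$$X+Y\leq\frac Cb\,\cE(\gamma)+\frac CT\int\rho\min\{M\rho,\lambda_0\}+C\int_{\Omega_0}(M\rho)^{4/3}.$$
Outside $\Omega_0$ we have $M\rho\leq T^{3/2}$, so $\rho\,M\rho/T\leq h_2(M\rho)$. On $\Omega_0$ we have
$$\frac{\rho\lambda_0}T\leq(M\rho)^{4/3}\leq b^2\big(h_1(M\rho)+h_2(M\rho)\big).$$
We now fix $b$ so large that the coefficient of $\cE(\gamma)$ is at most $1/14$, and apply~\eqref{eq:max}. This proves Proposition~\ref{prop:exch}, and with it Theorem~\ref{thm:main}.

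\appendix
\section{Optimality of the order at all densities and temperatures}\label{app:order}

We prove the lower bound in~\eqref{eq:order}. In this appendix, constants may depend on $q$. Let $\Gamma_0$ be the grand-canonical Gibbs state of free fermions in a cube of side $L$ with Dirichlet conditions, with the chemical potential chosen so that the mean particle number is $N=\delta L^3/16$. Let $\gamma$ be its one-particle density matrix, with eigenvalues $\gamma_j$ and eigenfunctions $u_j$. Since $|u_j|^2\leq8/L^3$, its density satisfies $\rho_0\leq\delta/2$.

Suppose that $\Gamma$ is a state with $\rho_\Gamma\leq C\rho_0$. Any state of density $\rho_\Gamma$ then satisfies the Dirichlet conditions and has the same mean particle number as $\Gamma$. The Gibbs principle therefore bounds $F_0[\rho_\Gamma]$ from below and gives
\begin{equation}
\Fxc[\rho_\Gamma]\leq\Ind(\Gamma)+T\tr\Gamma(\log\Gamma-\log\Gamma_0).
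\label{eq:trial}
\end{equation}

\subsubsection*{Exchange}

For $\Gamma=\Gamma_0$, the right side of~\eqref{eq:trial} is $-X$. Let $p^2=\tr(-\Delta)\gamma/N$. If $|y|\leq1/p$, then
$$\operatorname{Re}\int\tr_{\mathbb C^q}\gamma(x,x+y)\,\rd x\geq N\Big(1-\frac{p^2|y|^2}2\Big)\geq\frac N2 .$$
By Schwarz's inequality, $\int|\gamma(x,x+y)|^2\rd x\geq N^2/(4qL^3)$ for these $y$, and so $X\geq cN\delta/p^2$. As $L\to\infty$, $p^2$ tends to its value in the ideal Fermi gas, which is at most $C(T+\delta^{2/3})$. Hence the supremum in~\eqref{eq:order} is at least
\begin{equation}
c\min\{\delta^{1/3},\ \delta/T\}.
\label{eq:lowx}
\end{equation}
This is all we need when $\delta\geq c_0T^{3/2}$, for any fixed $c_0>0$.

\subsubsection*{Correlation}

Now let $\delta\leq c_0T^{3/2}$ and take $L=\max\{\delta^{-1/3},(T/\delta)^{1/2}\}$. Then $N\geq1/16$ and $N/L\geq T/16$. If the chemical potential were equal to the lowest eigenvalue, the mean particle number would be at least $cL^3T^{3/2}$. For $c_0$ small it is therefore below that eigenvalue, and all $\gamma_j\leq1/2$.

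Let $\cN$ be the number operator, let $\alpha=\alpha_0/\sqrt N$ with $\alpha_0$ a small constant, and let $\chi=\tr(e^{i\alpha\cN}\Gamma_0)$. Then
$$|\chi|^2=\prod_j\big(1-2\gamma_j(1-\gamma_j)(1-\cos\alpha)\big)\geq1-\alpha_0^2\geq\frac14 .$$
For $0<\kappa\leq1/4$ we consider the state
$$\Gamma=\frac{1+\kappa\operatorname{Re}\big(e^{i\alpha\cN}\bar\chi/|\chi|\big)}{1+\kappa|\chi|}\;\Gamma_0 .$$
The prefactor differs from $1$ by at most $2\kappa$. Thus $\rho_\Gamma\leq\delta$, and the relative entropy in~\eqref{eq:trial} is at most $4\kappa^2$.

The operator $e^{i\alpha\cN}\Gamma_0/\chi$ obeys Wick's theorem, with the complex occupation numbers $\gamma_j+t_j$, where
$$t_j=\frac{(e^{i\alpha}-1)\gamma_j(1-\gamma_j)}{1+(e^{i\alpha}-1)\gamma_j}.$$
For small $\alpha_0$ we have $|t_j|\leq\gamma_j$ and $\operatorname{Re}(t_it_j)\leq-c\alpha^2\gamma_i\gamma_j$. Let $X_{ij}\geq0$ be the exchange integrals of the $u_j$, normalized so that $X=\sum\gamma_i\gamma_jX_{ij}$, and let $D_{ij}=D(|u_i|^2,|u_j|^2)\geq c/L$. Using $-D(\rho_\Gamma,\rho_\Gamma)\leq D(\rho_0,\rho_0)-2D(\rho_0,\rho_\Gamma)$, we find
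\begin{align*}
(1+\kappa|\chi|)\,\Ind(\Gamma)&\leq-X+\kappa|\chi|\operatorname{Re}\sum_{i,j}\big(t_it_jD_{ij}-(\gamma_i+t_i)(\gamma_j+t_j)X_{ij}\big)\\
&\leq-(1-4\kappa)X-c\kappa\,\frac NL .
\end{align*}
Hence $\Fxc[\rho_\Gamma]\leq-c\kappa N/L+4T\kappa^2$. Since $T\leq16N/L$, a small constant $\kappa$ gives $\Fxc[\rho_\Gamma]\leq-cN/L$. As $\int\rho_\Gamma\leq2N$, the supremum in~\eqref{eq:order} is at least $c\min\{\delta^{1/3},(\delta/T)^{1/2}\}$. Together with~\eqref{eq:lowx}, this proves~\eqref{eq:order}.

\section{Optimality of the Debye-H\"uckel constant}\label{app:DH}

We prove the lower bound in~\eqref{eq:sharp}. The temperature is fixed. The idea is to put the particles in separate cells, so that the entropy becomes classical, and to prescribe Gaussian charge fluctuations on the scale of the Debye length.

\subsubsection*{Reduction to a lattice gas}

Divide a cube of side $L=m\ell$ into $m^3$ cells of side $\ell$. Let $Z$ be the one-particle partition function of a cell with Dirichlet conditions, and let $\rho_\ell$ be the density of the normalized one-particle Gibbs state of the cell. The Dirichlet heat kernel is bounded by the free one, and $Z\sim q\ell^3(T/2\pi)^{3/2}$ as $\ell\to\infty$. Therefore
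$$c_\ell:=\ell^{3/2}\int\rho_\ell^{3/2}\leq1+o(1)\qquad(\ell\to\infty).$$

Let $P$ be a probability on the subsets of cells, under which each cell is occupied with the same probability $n$. Put $N=m^3n$. Let $\Gamma$ be the corresponding mixture of states having one particle, in the Gibbs state, in each occupied cell. Its density $\rho$ equals $n\rho_\ell$ in each cell, and
$$K(\gamma)-TS(\Gamma)=T\sum P\log P-TN\log Z .$$
Every state with density $\rho$ satisfies Dirichlet conditions on all the walls. The Gibbs principle with fugacity $n/Z$, together with $\log(1+t)\leq t$, gives $F_0[\rho]\geq TN(\log(n/Z)-1)$. It follows that
\begin{equation}
\Fxc[\rho]\leq\Ind(\Gamma)+TH(P|\Pi),
\label{eq:lattice}
\end{equation}
where under $\Pi$ the occupation numbers are independent Poisson variables of mean $n$.

\subsubsection*{The trial probability}

Fix $\ell$, a number $b>0$ and an integer $J$, and let $m\to\infty$ along the multiples of $J$. Group the cells into $J^3$ equal cubic blocks, each containing $p=(m/J)^3$ cells, and put $N_0=\lfloor bTL/J^3\rfloor$. Let $\xi\in\R^{J^3}$ be a centered random vector with a continuous, compactly supported density and covariance $\Sigma$. Let $U_i$ be independent uniform variables on $[0,1]$. In the $i$th block we occupy
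$$M_i=N_0+\big\lfloor\sqrt{N_0}\,\xi_i+U_i\big\rfloor$$
cells, chosen uniformly at random. The mean of $M_i$ is exactly $N_0$, and the covariance matrix of the $M_i$ is $N_0\Sigma+O(1)$. In particular, $n=N_0/p$ and $N=J^3N_0$, and
\begin{equation}
\|\rho\|_\infty\longrightarrow0,\qquad\int\rho^{3/2}=c_\ell\Big(\frac NL\Big)^{3/2}\longrightarrow c_\ell\,(bT)^{3/2}.
\label{eq:norm}
\end{equation}

Given the numbers $M_i$, requiring the cells to be distinct costs a relative entropy $O(N_0^2/p)=O(1/m)$. By Stirling's formula, $H(P|\Pi)$ thus converges to the relative entropy $h(\xi)$ of $\xi$ with respect to the standard Gaussian.

The occupation numbers of two distinct cells in the blocks $i$ and $j$ have covariance $N_0p^{-2}(\Sigma_{ij}-\delta_{ij}+o(1))$. The contribution of each single cell to $\Ind$ is negative and can be dropped. The remaining sums are Riemann sums, and so
$$\limsup_{m\to\infty}\frac{\Ind(\Gamma)}T\leq\frac12\tr\big[(\Sigma-1)A_J\big].$$
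Here $A$ is the operator with kernel $b/|x-y|$ on $L^2([0,1]^3)$, and $A_J$ is its compression to the functions which are constant on the rescaled blocks.

We let $\xi$ approach, in covariance and in relative entropy, the Gaussian vector with covariance $\Sigma=(1+A_J)^{-1}$. For that vector, $h(\xi)=\frac12\tr(\Sigma-1-\log\Sigma)$ and
$$h(\xi)+\frac12\tr\big[(\Sigma-1)A_J\big]=-\frac12\tr\omega(A_J).$$
By~\eqref{eq:lattice} and~\eqref{eq:norm}, the limit in~\eqref{eq:sharp} is therefore at least
$$\frac{T\tr\omega(A_J)}{2c_\ell\,(bT)^{3/2}} .$$

As $J\to\infty$ along the powers of two, $\tr\omega(A_J)$ increases to $\tr\omega(A)$. Since $A\geq4\pi b\,(-\Delta_{\rm Dir})^{-1}$, where $\Delta_{\rm Dir}$ is the Dirichlet Laplacian of the unit cube,
$$\liminf_{b\to\infty}\frac{\tr\omega(A)}{(4\pi b)^{3/2}}\geq\int_{\R^3}\omega\Big(\frac1{|k|^2}\Big)\frac{\rd k}{(2\pi)^3}=\frac1{6\pi}.$$
Letting $\ell\to\infty$, we obtain the lower bound $(4\pi)^{3/2}/(12\pi\sqrt T)=2\sqrt\pi/(3\sqrt T)$. This completes the proof of Theorem~\ref{thm:opt}.

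\end{document}
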